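\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cI{\mathcal I}\def\cV{\mathcal V}
\def\op{{\rm op}}\def\far{{\rm far}}\def\dist{{\rm dist}}
\def\pmin{\pi_{\min}}\def\Dmin{\Delta_{\min}}\def\Dmax{\Delta_{\max}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{Sharp Separation Threshold and Optimal Sample Size of the EM Algorithm Under Multi-Component Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Expectation-Maximization (EM) algorithm for a mixture of $L$ Gaussians in $\R^d$ whose weights, means and common covariance matrix are all unknown. Let $\pmin$ be the smallest weight. We prove that locally initialized EM estimates the means at the rate available with observed labels, once the smallest Mahalanobis distance between components exceeds $(1+\epsilon)\{\sqrt{2\log L}+\sqrt{2\log(1/\pmin)}\}$ plus a constant. This threshold is sharp: with $1-\epsilon$ in place of $1+\epsilon$, there are mixtures on which every estimator loses a power of $1/\pmin$.

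For any $x\ge\log(1/\pmin)$, the error of EM is of order $\sqrt{(d+x)/(n\pmin)}$ with probability $1-e^{-x}$, as soon as this quantity is below a constant. The iterations use no sample splitting, and neither the assumptions nor the bounds involve the largest separation. For equal weights, squared separation $(8+o(1))\log L$ and $n\gtrsim L(d+\log L)$ observations suffice, whereas the previous analysis of this algorithm needs $n\gtrsim dL^2\log n$ or more.
\end{abstract}
{\em Keywords:} EM algorithm; Gaussian mixture models; Leave-out analysis; Minimax optimal estimation; Sharp threshold.

\section{Introduction}

The EM algorithm \cite{DLR} is the standard way to fit a Gaussian mixture. We consider the model with $L\ge2$ components and a common covariance matrix, called the $L$-GMM. One observes independent copies $X_1,\dots,X_n$ of $X\in\R^d$, where
\begin{equation}\label{model}
\P(Y=\ell)=\pi^*_\ell,\qquad X\mid Y=\ell\ \sim\ N_d(\mu^*_\ell,\Sigma^*),\qquad \ell\in[L].
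\end{equation}
The labels $Y_i$ are hidden, and the target is $\theta^*=(\pi^*,M^*,\Sigma^*)$ with $M^*=(\mu_1^*,\dots,\mu_L^*)$. Let $\pmin=\min_\ell\pi^*_\ell>0$, let $\Delta_{k\ell}$ be the squared Mahalanobis distance between $\mu_k^*$ and $\mu_\ell^*$, and let $\Dmin$ and $\Dmax$ be its extreme values over $k\neq\ell$.

With observed labels, the mean of the rarest component can be estimated with error of order $\sqrt{d/(n\pmin)}$. We determine how much separation and how much data EM needs to do equally well without them.

\subsection{Related literature}

Finite-sample guarantees for two components are given in \cite{BWY,CMZ,WZ}, among others. With three or more components, random initialization can fail \cite{Jin}; see \cite{ZZXFD} for a recent negative result on an over-parameterized variant. The theory for general $L$ is therefore local. Regev and Vijayaraghavan \cite{RV} showed that $\log L$ is the order of $\Dmin$ at which polynomially many samples become sufficient.

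For known weights and identity covariance, EM and its gradient version were analyzed in \cite{YYS,ZLS}. Kwon and Caramanis \cite{KC} reached separation of order $\log L$ and nearly optimal sample size for spherical components. Their algorithm draws a fresh batch at every iteration, and they ask whether this can be avoided. Segol and Nadler \cite{SN} treat the standard iteration with known weights and covariance. They allow each initial mean to be off by almost half the distance to its nearest neighbor. They expect that their dependence on $\Dmax$ can be removed and that their dependence on $L$ is not optimal.

The closest work is that of Bing, Kong and Li \cite{BKL}, who treat \eqref{model} with all parameters unknown. They prove convergence of population EM when $\Dmin\gtrsim\log(\Dmax/\Dmin)+\log(1/\pmin)$. At the sample level they obtain the rate $\sqrt{d\log n/(n\pmin)}$ by two arguments. The first bounds $\Dmax$ from above, and the second needs $\Dmin\gtrsim\log n$. Table~\ref{tab} compares these results. Recent work on neighboring problems concerns clustering by semidefinite programming \cite{CY} and rates under vanishing separation \cite{NLRH}.

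\begin{table}[ht]
\centering
\caption{Guarantees for equal weights $\pi_\ell^*=1/L$. A tilde hides logarithmic factors. Theorem numbers for \cite{BKL} refer to the arXiv version. In the last row the initialization is independent of the sample; $n\gtrsim dL^2$ suffices without this restriction.}\label{tab}
\resizebox{\textwidth}{!}{
\begin{tabular}{lllll}
\toprule
&Estimated&$\Dmin\ge$&$n\gtrsim$&Error of the means\\
\midrule
\cite{KC}&$\pi$, $M$, spherical variances&$C\log L$&$\tilde O(dL)$, fresh at each step&$\tilde O(\sqrt{dL/n})$\\
\cite{SN}&$M$&$C\log L$&$\tilde O(dL^3)$&$\tilde O(\sqrt{dL^3/n})$\\
\cite[Thm.~8]{BKL}&$\pi,M,\Sigma$&$C\log(L\Dmax/\Dmin)$&$dL^2\Dmax(L+\Dmax)\log^2n$&$\sqrt{dL\log n/n}$\\
\cite[Thm.~11]{BKL}&$\pi,M,\Sigma$&$C\log n$&$dL^2(1+L^2/\Dmin^2)\log(n\Dmax)$&$\sqrt{dL\log n/n}$\\
\midrule
This paper&$\pi,M,\Sigma$&$(8+\epsilon)\log L+C$&$L(d+\log L)$&$\sqrt{L(d+\log L)/n}$\\
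\bottomrule
\end{tabular}}
\end{table}

\subsection{Our contributions}

The separation that matters turns out to be
\begin{equation}\label{rho}
\rho=\sqrt{2\log L}+\sqrt{2\log(1/\pmin)}.
\end{equation}
An expression of the same form governs exact support recovery for sparse vectors \cite{BNST}.

\paragraph{Convergence of the population level EM algorithm.}
Theorem~\ref{thm:pop} gives linear convergence when $\sqrt{\Dmin}\ge(1+\epsilon)\rho+C$, with no condition on $\Dmax$. With a larger constant in the separation, the initial means may be off by almost half the nearest-neighbor distance. This extends the region of \cite{SN} to unknown weights and covariance.

\paragraph{Convergence of the sample level EM algorithm.}
Theorem~\ref{thm:samp} is the main result. Under the same separation, standard EM attains the labeled-data rate for the means once $n\pmin\gtrsim d+\log(1/\pmin)$. For the model \eqref{model}, this answers the questions above on sample splitting, on $\Dmax$ and on $L$. It also replaces the factor $d\log n$ in the rate of \cite{BKL} by $d+\log n$, at the same confidence level.

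\paragraph{Sharpness of the threshold.}
Theorem~\ref{thm:low} shows that at separation $(1-\epsilon)\rho$ the labeled-data rate can be out of reach for every estimator, even one that is given an excellent starting point.

\medskip
Section~\ref{sec:em} defines the algorithm. Sections~\ref{sec:pop} and~\ref{sec:samp} state the results, and Section~\ref{sec:init} discusses initialization and what remains open. The proofs are in the Appendix.

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean norm, $\|v\|_\Sigma^2=v^\top\Sigma^{-1}v$ and $\Delta_\ell=\min_{k\ne\ell}\Delta_{k\ell}$. As in \cite{BKL}, errors are measured by $d(\Sigma,\Sigma^*)=\|\Sigma^{*-1/2}(\Sigma-\Sigma^*)\Sigma^{*-1/2}\|_\op$ and
\[
\dist(\theta,\theta^*)=\max_\ell|\pi_\ell/\pi^*_\ell-1|+\max_\ell\|\mu_\ell-\mu_\ell^*\|_{\Sigma^*}+d(\Sigma,\Sigma^*).
\]

\section{The EM algorithm under the $L$-GMM}\label{sec:em}

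Given $\theta=(\pi,M,\Sigma)$, the E-step computes soft labels
\[
\gamma_\ell(X;\theta)=\frac{\pi_\ell\exp(-\|X-\mu_\ell\|_\Sigma^2/2)}{\sum_k\pi_k\exp(-\|X-\mu_k\|_\Sigma^2/2)}.
\]
With $\E_n$ the average over the sample, the M-step returns
\[
\pi_\ell^+=\E_n\gamma_\ell,\qquad \mu_\ell^+=\frac{\E_n[\gamma_\ell X]}{\E_n\gamma_\ell},\qquad \Sigma^+=\sum_\ell\E_n[\gamma_\ell(X-\mu_\ell^+)(X-\mu_\ell^+)^\top].
\]
Repeating these steps on the same sample gives the sample level iterates $\hat\theta^{(t)}$. Replacing $\E_n$ by the expectation under \eqref{model} gives the population level iterates $\theta^{(t)}$.

\section{Convergence of the population level EM algorithm}\label{sec:pop}

Our upper bounds hold in each of two settings. Each consists of a separation condition and a set $\cB$ of admissible starting points.

\medskip\noindent\textbf{Setting A (sharp separation).} Fix $\epsilon\in(0,1]$ and assume
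\begin{equation}\label{sep}
\sqrt{\Dmin}\ge(1+\epsilon)\rho+C_0.
\end{equation}
The set $\cB$ consists of all $\theta$ such that, for every $\ell$,
\[
|\log(\pi_\ell/\pi_\ell^*)|\le c_0\Dmin,\qquad\|\mu_\ell-\mu^*_\ell\|_{\Sigma^*}\le c_0\sqrt{\Delta_\ell},\qquad d(\Sigma,\Sigma^*)\le c_0.
\]

\noindent\textbf{Setting B (large initialization region).} Fix $\lambda\ge0$ and $0<\sigma_1\le\sigma_2$ with $\lambda(1+\sqrt{\sigma_2/\sigma_1})<1$, and assume $\Dmin\ge C_0\log(1/\pmin)$. The set $\cB$ consists of all $\theta$ such that, for every $\ell$,
\[
\pi_\ell\ge\pmin^2,\qquad\|\mu_\ell-\mu^*_\ell\|_{\Sigma^*}\le\lambda\sqrt{\Delta_\ell},\qquad\sigma_1\Sigma^*\preceq\Sigma\preceq\sigma_2\Sigma^*.
\]

Theorems~\ref{thm:pop} and~\ref{thm:samp} hold for suitable positive constants $c_0,c,C_0,C$. These depend only on $\epsilon$ in Setting A, and only on $(\lambda,\sigma_1,\sigma_2)$ in Setting B.

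\begin{theorem}\label{thm:pop}
In either setting, for every $\theta^{(0)}\in\cB$ and $t\ge0$,
\[
\dist(\theta^{(t)},\theta^*)\le e^{-c\,t\Dmin}\,\dist(\theta^{(0)},\theta^*).
\]
\end{theorem}

\begin{remark}[Separation requirement]
As $\pmin\to0$, the threshold $\rho^2$ equals $8\log L$ for equal weights and $(2+o(1))\log(1/\pmin)$ for bounded $L$. The term $\log(\Dmax/\Dmin)$ in \cite[Theorem~2]{BKL} is not needed.
\end{remark}

\begin{remark}[Initialization]
The region in \cite[Theorem~2]{BKL} has $\lambda<0.21$ and $d(\Sigma,\Sigma^*)<0.3$, so it is covered by Setting B. That setting also allows any $\lambda<1/2$ if $\sigma_2/\sigma_1$ is close to one, and any fixed distortion of the covariance if $\lambda$ is small.
\end{remark}

\section{Theoretical analysis of the sample level EM algorithm}\label{sec:samp}

\subsection{Convergence at the optimal sample size}

\begin{theorem}\label{thm:samp}
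Consider either setting. Let $x\ge\log(1/\pmin)$ and $r=\sqrt{(d+x)/(n\pmin)}$. Assume one of the following:
\begin{itemize}
\item[(i)] $n\pmin\ge C_0(d+x)$, and $\hat\theta^{(0)}\in\cB$ is independent of the sample;
\item[(ii)] $n\pmin\ge C_0(dL+x)$, and $\hat\theta^{(0)}\in\cB$ may depend on the sample in any way.
\end{itemize}
With probability at least $1-e^{-x}$, all iterates are well defined and
\begin{equation}\label{main1}
\dist(\hat\theta^{(t)},\theta^*)\le C(r+2^{-t})\qquad\text{for all }t\ge1.
\end{equation}
On the same event, for all $t\ge\log_2n$ and $\ell\in[L]$,
\begin{align}
|\hat\pi^{(t)}_\ell/\pi_\ell^*-1|+\|\hat\mu^{(t)}_\ell-\mu_\ell^*\|_{\Sigma^*}&\le C\Big(\sqrt{\frac{d+x}{n\pi_\ell^*}}+e^{-c\Dmin}r\Big),\label{main2}\\
d(\hat\Sigma^{(t)},\Sigma^*)&\le C\Big(\sqrt{\frac{d+x}{n}}+\frac Ln+e^{-c\Dmin}r\Big).\label{main3}
\end{align}
\end{theorem}

The term $L/n$ in \eqref{main3} is the bias of the pooled covariance estimator, which is present even with observed labels. Once $\Dmin\ge\log(1/\pmin)/(2c)$, the terms $e^{-c\Dmin}r$ are at most $\sqrt{(d+x)/n}$ and can be dropped.

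\paragraph{Proof sketch of Theorem~\ref{thm:samp}.}
The M-step is an affine function of the soft labels, in suitable coordinates. Its error is therefore controlled by the weight that is wrongly moved into or out of each component. A Chernoff bound with a well-chosen exponent shows that this weight is an exponentially small fraction of the component's size under \eqref{sep}. Powers of $\Delta_{k\ell}$ are absorbed pair by pair, as in \cite{KC}, which keeps $\Dmax$ out of the bounds.

This argument can fail if the error of the current iterate is aligned with the noise of many observations. A covering argument excludes such alignment when $n\pmin\gtrsim dL$. For smaller samples we exclude it along the EM trajectory only. For every set $S$ of about $(d+x)/\log(1/\pmin)$ observations, we build a nearby trajectory that depends little on $S$. Simply deleting $S$ would move the covariance estimate too far in the norm in which EM contracts. Instead, we pad $S$ with $d+x$ further observations and let the auxiliary trajectory see this block only through its second-moment matrix. Rotation invariance within the block then takes the place of independence.

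We take three ideas from \cite{BKL}: the parametrization by $\Sigma^{-1}M$, the comparison with one EM step from $\theta^*$, and a separation-weighted loss for soft labels, whose hard-label form appears in \cite{GZ}. Operator-norm bounds over all small subsets of the sample are used in \cite{LZ,BKL}. Auxiliary trajectories come from leave-one-out analyses such as \cite{MWCC}. Proposition~\ref{prop:l2} is a finite-sample version of the missing information principle of \cite{DLR}.

\subsection{Minimax optimality and sharpness of the threshold}

The bound \eqref{main1} cannot be improved for the means. The lower bound $\sqrt{d/(n\pmin)}$ is \cite[Theorem~13]{BKL}. For the term in $x$, shift the rarest mean by Mahalanobis distance $\sqrt{x/(n\pmin)}$. The Kullback--Leibler divergence between the two samples is at most $x/2$. Hence any test between them errs with probability at least $e^{-x/2}/4$ \cite[Theorem~2.2]{Tsy}, which exceeds $e^{-x}$ for $x\ge3$. In particular, the sample size in (i) is necessary for a small constant error at confidence $1-e^{-x}$.

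The next result shows that the leading constant in \eqref{sep} is optimal as well.

\begin{theorem}\label{thm:low}
For each $\epsilon\in(0,1/2]$ there are $c,C>0$ with the following property. Let $0<\varpi\le\min(c,1/L)$ and $d\ge C\log L$. There is a family $\{\theta_u:\|u\|\le1\}$ of parameters, differing only in $\mu_1=u$, all of which have
\[
\Sigma=I_d,\qquad\pmin=\varpi,\qquad\sqrt{\Dmin}\ge(1-\epsilon)\rho,\qquad\Dmax\le5\Dmin,
\]
and such that, for every $n$,
\[
\inf_{\hat\mu_1}\sup_{\|u\|\le1}\P_{\theta_u}\Big\{\|\hat\mu_1-u\|\ge c\min\Big(1,\ \varpi^{-c}\sqrt{\frac d{n\varpi}}\Big)\Big\}\ge\frac12 .
\]
\end{theorem}

In this family every parameter except $\mu_1$ is known, and $\mu_1$ is known to within distance one. The loss of the factor $\varpi^{-c}$ is thus unrelated to initialization or computation.

\section{Initialization and open questions}\label{sec:init}

Part (i) of Theorem~\ref{thm:samp} applies when the starting point is computed from one half of the data and EM is run on the other half. Part (ii) applies when both use the same data. In Setting B one may always start from equal weights.

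Like all the results in Table~\ref{tab}, ours are local: we do not give a method for finding a point of $\cB$. We also leave the following open.
\begin{itemize}
\item We do not know the optimal sample size in (ii), where the starting point may be chosen adversarially.
\item For $\Dmin$ between the threshold and a large multiple of $\log(1/\pmin)$, we have not shown that the last term of \eqref{main3} is needed, or that it can be removed. The optimality claim in that range concerns the means.
\item Theorem~\ref{thm:low} is a worst-case statement in dimension $d\gtrsim\log L$. The threshold may be lower in smaller dimension.
\end{itemize}
We do not revisit the clustering results or the label-based initialization of \cite{BKL}.

{\small
\begin{thebibliography}{99}
\bibitem{BWY} S. Balakrishnan, M. Wainwright and B. Yu. Statistical guarantees for the EM algorithm: from population to sample-based analysis. \emph{Ann. Statist.} 45, 2017.
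\bibitem{BKL} X. Bing, D. Kong and B. Li. Convergence and optimality of the EM algorithm under multi-component Gaussian mixture models. \emph{Biometrika} 113, 2026. arXiv:2509.08237.
\bibitem{BNST} C. Butucea, M. Ndaoud, N. Stepanova and A. Tsybakov. Variable selection with Hamming loss. \emph{Ann. Statist.} 46, 2018.
\bibitem{CMZ} T. Cai, J. Ma and L. Zhang. CHIME: clustering of high-dimensional Gaussian mixtures with EM algorithm and its optimality. \emph{Ann. Statist.} 47, 2019.
\bibitem{CY} J. Chen and Y. Yang. Sharp partial recovery guarantees in high-dimensional Gaussian mixture models with a growing number of components. arXiv:2612.33677.
\bibitem{DLR} A. Dempster, N. Laird and D. Rubin. Maximum likelihood from incomplete data via the EM algorithm. \emph{J. R. Stat. Soc. B} 39, 1977.
\bibitem{GZ} C. Gao and A. Zhang. Iterative algorithm for discrete structure recovery. \emph{Ann. Statist.} 50, 2022.
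\bibitem{Jin} C. Jin, Y. Zhang, S. Balakrishnan, M. Wainwright and M. Jordan. Local maxima in the likelihood of Gaussian mixture models. \emph{NeurIPS}, 2016.
\bibitem{KC} J. Kwon and C. Caramanis. The EM algorithm gives sample-optimality for learning mixtures of well-separated Gaussians. \emph{COLT}, 2020.
\bibitem{LZ} Y. Lu and H. Zhou. Statistical and computational guarantees of Lloyd's algorithm and its variants. arXiv:1612.02099.
\bibitem{MWCC} C. Ma, K. Wang, Y. Chi and Y. Chen. Implicit regularization in nonconvex statistical estimation. \emph{Found. Comput. Math.} 20, 2020.
\bibitem{Meckes} E. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
\bibitem{NLRH} H. Nguyen, D. Le, A. Rinaldo and N. Ho. On the geometry of separation in finite Gaussian mixtures. arXiv:2606.16179.
\bibitem{RV} O. Regev and A. Vijayaraghavan. On learning mixtures of well-separated Gaussians. \emph{FOCS}, 2017.
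\bibitem{SN} N. Segol and B. Nadler. Improved convergence guarantees for learning Gaussian mixture models by EM and gradient EM. \emph{Electron. J. Stat.} 15, 2021.
\bibitem{Tsy} A. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{WZ} Y. Wu and H. Zhou. Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. \emph{Math. Stat. Learn.} 4, 2021.
\bibitem{YYS} B. Yan, M. Yin and P. Sarkar. Convergence of gradient EM on multi-component mixture of Gaussians. \emph{NeurIPS}, 2017.
\bibitem{ZZXFD} Y. Zhang, M. Zhou, W. Xu, M. Fazel and S. Du. Is $\sqrt d$ separation necessary for gradient EM to learn Gaussian mixtures in high dimensions? arXiv:2610.07551.
\bibitem{ZLS} R. Zhao, Y. Li and Y. Sun. Statistical convergence of the EM algorithm on Gaussian mixture models. \emph{Electron. J. Stat.} 14, 2020.
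\end{thebibliography}}

\appendix

\section{Coordinates for the E-step and the M-step}

EM is equivariant under invertible linear maps, and our assumptions and losses are invariant. We therefore take $\Sigma^*=I_d$, so that $X_i=\mu^*_{Y_i}+N_i$ with $N_i$ standard Gaussian. Let $N_S$ be the matrix with rows $N_i$, $i\in S$. Put
\[
\Delta=\Dmin,\quad\Lambda=\log(1/\pmin),\quad n_k=n\pi_k^*,\quad n_0=n,\quad m=n\pmin,\quad D=d+x.
\]
Thus $r^2=D/m$ and $\log L\le\Lambda\le D$. The generic constants $c,C$ do not depend on $C_0$. We choose $C_0$ last, which makes $\Delta$ large and $r$ small. Setting B then implies \eqref{sep} with $\epsilon=1$ and a large additive constant. In both settings $\Delta\ge2\log(L/\pmin)$.

A \emph{pair} is $p=(i,\ell)$ with $\ell\ne Y_i$. In a formula involving $p$, the letters $i,\ell$ denote its entries and $j=Y_i$. Let
\[
v_p=\mu_\ell^*-\mu_j^*,\qquad R_p=\|v_p\|,\qquad\Delta_p=R_p^2 .
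\]
Write $p\sim k$ if $k\in\{j,\ell\}$, and $p\sim0$ for every $p$. An array $g=(g_p)$ is \emph{substochastic} if $g\ge0$ and $\sum_\ell g_{i\ell}\le1$ for every $i$. For such an array and $0\le k\le L$, define
\[
F_k(g)=\sum_{p\sim k}g_p\Delta_p,\qquad Q_k(g)=\Big\|\sum_{p\sim k}g_pN_iN_i^\top\Big\|_\op .
\]

\subsection{The M-step}

To soft labels $(\gamma_{ik})$ we associate $\tau=(a,b,V)$, where
\[
a_k=\frac1{n_k}\sum_i\gamma_{ik}-1,\quad b_k=\frac1{n_k}\sum_i\gamma_{ik}(X_i-\mu_k^*),\quad V=\frac1n\sum_{i,k}\gamma_{ik}(X_i-\mu_k^*)(X_i-\mu_k^*)^\top-I_d .
\]
The M-step returns the parameter $\theta(\tau)$ given by
\begin{equation}\label{theta}
\pi_k=\pi_k^*(1+a_k),\qquad\mu_k=\mu_k^*+\frac{b_k}{1+a_k},\qquad\Sigma=I_d+V-\sum_k\frac{\pi_k^*b_kb_k^\top}{1+a_k}.
\end{equation}
In particular $\theta(0)=\theta^*$. Set $|\tau|_k=|a_k|+\|b_k\|$ for $k\ge1$ and $|\tau|_0=\|V\|_\op$. We use two norms:
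\[
|\tau|=\max_{0\le k\le L}|\tau|_k,\qquad\|\tau\|^2=\sum_{k\ge1}n_k(a_k^2+\|b_k\|^2)+n\|V\|_F^2 .
\]
They satisfy $|\tau|\le\sqrt{2/m}\,\|\tau\|$. If $|\tau|\le1/10$, then $\Sigma$ is invertible and $\dist(\theta(\tau),\theta^*)\le C|\tau|$. Conversely, every $\theta$ with $\dist(\theta,\theta^*)\le c$ equals $\theta(\tau)$ for some $\tau$ with $|\tau|\le C\dist(\theta,\theta^*)$.

Let $\tilde\tau=(\tilde a,\tilde b,\tilde V)$ correspond to the true labels. If $g$ lists the entries $\gamma_{i\ell}$ with $\ell\ne Y_i$, then $\tau=\tilde\tau+\cA g$. Here $\cA y=(a,b,V)$ is the linear map
\begin{gather*}
n_ka_k=\sum_{p:\ell=k}y_p-\sum_{p:j=k}y_p,\qquad n_kb_k=\sum_{p:\ell=k}y_p(N_i-v_p)-\sum_{p:j=k}y_pN_i,\\
nV=\sum_py_p(v_pv_p^\top-v_pN_i^\top-N_iv_p^\top).
\end{gather*}
Since $R_p\ge1$, we have $n_k|\cA y|_k\le C\sup_{\|u\|=1}\sum_{p\sim k}|y_p|R_p(R_p+|\ip{N_i}u|)$. By Cauchy--Schwarz, for any substochastic $\omega$ whose support contains that of $y$,
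\begin{equation}\label{Msup}
|\cA y|_k^2\le\frac C{n_k^2}\,\{F_k(\omega)+Q_k(\omega)\}\sum_{p\sim k}\frac{\Delta_py_p^2}{\omega_p}.
\end{equation}

Let $\Psi(s)$ be the set of arrays $\psi$ satisfying
\[
|\psi_p|\le\sum_{k\in\{j,\ell\}}\big(R_pf_k+|\ip{N_i}{u_k}|\big)+R_p\big(R_p\|B\|_F+\|BN_i\|\big)
\]
for some numbers $f_k$, vectors $u_k$ and matrix $B$ with $\sum_kn_k(f_k^2+\|u_k\|^2)+n\|B\|_F^2\le s^2$. In the inner product that induces $\|\cdot\|$, the formulas for $\cA$ give
\begin{equation}\label{dual}
\ip{\cA y}{\sigma}=\sum_py_p\psi_p\quad\text{for some }\psi\in\Psi(C\|\sigma\|)\text{ that does not depend on }y.
\end{equation}

\subsection{The E-step}

With $J_p=\Sigma^{-1}(\mu_\ell-\mu_j)$, the log-odds of the label $\ell$ against the true label $j$ are
\begin{equation}\label{W}
W_p=\log(\pi_\ell/\pi_j)+\ip{N_i}{J_p}+\ip{\mu_j^*-(\mu_j+\mu_\ell)/2}{J_p}.
\end{equation}
The E-step returns $g_p=e^{W_p}/(1+\sum_{\ell'\neq j}e^{W_{i\ell'}})\le\min(1,e^{W_p})$. For $|\tau|\le1/10$, write $W(\tau)$ and $g(\tau)$ for these arrays at $\theta(\tau)$. For other $\tau$ put $g(\tau)=0$. Let $g^0$ be the array at $\hat\theta^{(0)}$ and define
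\[
\Phi(\tau)=\tilde\tau+\cA g(\tau),\qquad\tau^1=\tilde\tau+\cA g^0,\qquad\tau^{t+1}=\Phi(\tau^t).
\]
Then $\hat\theta^{(t)}=\theta(\tau^t)$ as long as the iterates satisfy $|\tau^t|\le1/10$.

For a family $U=(u_{j\ell})_{j\ne\ell}$ of vectors in $\R^d$, put
\[
\|U\|=\max_{j\ne\ell}\|u_{j\ell}\|,\qquad\zeta_i(U)=\max_{\ell\ne Y_i}|\ip{N_i}{u_{Y_i\ell}}| .
\]
Let $\cV_1$ be the space of families of the form $u_{j\ell}=(z_\ell-z_j)/\sqrt{\Delta_{j\ell}}$. Its dimension is at most $dL$. Let $U(\theta)\in\cV_1$ be given by $z_k=\Sigma^{-1}\mu_k-\mu_k^*$, so that $u_{j\ell}=(J_p-v_p)/R_p$. We abbreviate $U(\tau)=U(\theta(\tau))$ and $\zeta_i(\tau)=\zeta_i(U(\tau))$.

\begin{lemma}\label{lem:smooth}
There is an absolute constant $C_*\ge1$ such that, whenever $|\tau|,|\tau'|\le1/10$:
\begin{itemize}
\item[(a)] $\|U(\tau)\|\le C_*|\tau|$ and $|W_p(\tau)-W_p(0)|\le C_*|\tau|\Delta_p+\zeta_i(\tau)R_p$;
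\item[(b)] $W(\tau)-W(\tau')\in\Psi(C\|\tau-\tau'\|)$;
\item[(c)] $\sum_{i\in S}(\zeta_i(\tau)-\zeta_i(\tau'))^2\le C\|N_S\|_\op^2\|\tau-\tau'\|^2/m$ for every $S\subseteq[n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f_k=|\tau-\tau'|_k$, $u_k=\Sigma^{-1}(\mu_k-\mu_k')$ and $B=\Sigma^{-1}-\Sigma'^{-1}$. By \eqref{theta},
\[
|\log(\pi_k/\pi_k')|+\|\mu_k-\mu'_k\|+\|u_k\|\le Cf_k,\qquad\|B\|_\op\le C|\tau-\tau'|,
\]
and $\|B\|_F\le C(\|V-V'\|_F+\sum_k\pi_k^*f_k)\le C\|\tau-\tau'\|/\sqrt n$. Moreover,
\[
J_p-J_p'=u_\ell-u_j+B(\mu_\ell'-\mu_j'),\qquad\|\mu_\ell'-\mu'_j\|\le2R_p .
\]
Hence $|\ip{N_i}{J_p-J'_p}|\le|\ip{N_i}{u_\ell}|+|\ip{N_i}{u_j}|+2R_p\|BN_i\|$. The other two terms of \eqref{W} change by at most $C\{R_p(f_j+f_\ell)+\Delta_p\|B\|_\op\}$. This proves (b), and taking $\tau'=0$ gives (a). The sum in (c) is at most
\[
C\sum_{i\in S}\Big(\sum_k\ip{N_i}{u_k}^2+\|BN_i\|^2\Big)\le C\|N_S\|_\op^2\Big(\sum_k\|u_k\|^2+\|B\|_F^2\Big).\qedhere
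\]
\end{proof}

\begin{lemma}\label{lem:soft}
Let $g,g'$ come from log-odds $W,W'$. Put $y=g-g'$, $\bar g=(g+g')/2$ and $\chi_p=\min(1,|W_p-W_p'|)$. Then $|y_p|\le2\bar g_p$ and
\[
\frac{y_p^2}{\bar g_p}\le32\,\bar g_p\Big(\chi_p^2+\sum_{\ell'\neq j}\bar g_{i\ell'}\chi_{i\ell'}^2\Big).
\]
\end{lemma}

\begin{proof}
The first bound is immediate. Let $\gamma,\gamma'$ be the two probability vectors at observation $i$, with average $\bar\gamma$, and put $\chi_{ij}=0$. We have $\gamma_\ell-\gamma_\ell'=\sum_k(\gamma_\ell\gamma_k'-\gamma_\ell'\gamma_k)$. For $s,s'>0$, $|s-s'|\le\max(s,s')\min(1,|\log(s/s')|)$. So the $k$th term is at most $4\bar\gamma_\ell\bar\gamma_k(\chi_{i\ell}+\chi_{ik})$ in absolute value. Sum over $k$, square, and apply Jensen's inequality.
\end{proof}

\section{Probabilistic lemmas}

We use fewer than ten events, each of probability at least $1-e^{-x}/10$. Once an event has been introduced, we work on it.

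\begin{lemma}\label{lem:gauss}
Let $\cV$ be a fixed space of families $U$, of dimension $q$. With probability at least $1-e^{-x}/10$, for all $U\in\cV$ and all nonempty $S\subseteq[n]$,
\begin{equation}\label{sets}
\sum_{i\in S}\zeta_i(U)^2\le C_g^2\|U\|^2\{q+x+|S|\log(enL/|S|)\},
\end{equation}
where $C_g$ is absolute. Consequently, for all $\delta\ge C_g\|U\|$ and $T\ge0$,
\begin{equation}\label{excess}
\sum_i(\zeta_i(U)^2-\delta^2T)_+\le\delta^2(q+x+nLe^{-T}).
\end{equation}
\end{lemma}

\begin{proof}
If $\|U\|\le1$, then $\E\exp(\zeta_i^2/4)\le\sqrt2L$. Hence $\sum_{i\in S}\zeta_i^2\le4\{|S|\log(\sqrt2L)+y\}$ with probability at least $1-e^{-y}$. Take $y=x+\log10+q\log5+2|S|\log(en/|S|)$. Apply a union bound over $S$ and over a $1/2$-net of the unit ball of $\cV$ with at most $5^q$ points, using $\sum_{s\ge1}\binom ns(s/en)^{2s}<1$. The left side of \eqref{sets} is the square of a seminorm in $U$, so the bound extends from the net at the cost of a factor $4$. For \eqref{excess}, take $S=\{i:\zeta_i^2>\delta^2T\}$ and use $s\log(enL/s)\le sT+nLe^{-T}$.
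\end{proof}

The next lemma is where the threshold \eqref{rho} enters. It gives an envelope $w$ for the wrong soft labels.

\begin{lemma}\label{lem:env}
There are constants $\alpha,c_1\in(0,1)$ and $\delta_0\ge\alpha/4$, with $\delta_0=\alpha/4$ in Setting A, and functions $w_{j\ell}:\R^d\to[0,1]$, such that the following hold with $w_p=w_{j\ell}(N_i)$.
\begin{itemize}
\item[(a)] For every $k\in[L]$, $\ \sum_{j\neq\ell:\,k\in\{j,\ell\}}\pi_j^*\,\E w_{j\ell}(N_1)\,e^{c_1\Delta_{j\ell}}\le\pi_k^*$.
\item[(b)] $\min\{1,\exp(W_p(0)+\alpha\Delta_p)\}\le w_p$.
\item[(c)] Each $\hat\theta^{(0)}\in\cB$ determines a family $U^0\in\cV_1$ with $C_g\|U^0\|\le\delta_0$, such that $g_p^0\le w_p$ whenever $\zeta_i(U^0)\le\alpha R_p/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\epsilon'=\epsilon/(3+3\epsilon)$ and
\[
\rho_1=\sqrt{2\log L}+\epsilon'\sqrt\Delta,\qquad\rho_2=\sqrt{2\Lambda}+\epsilon'\sqrt\Delta,\qquad\vartheta=\rho_1/(\rho_1+\rho_2).
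\]
By \eqref{sep}, $\rho_1+\rho_2\le(1-\epsilon')\sqrt\Delta$. Hence $\vartheta(1-\vartheta)\ge\epsilon'/2$ and
\begin{equation}\label{chern}
2\log(L^{1-\vartheta}\pmin^{-\vartheta})\le(1-\vartheta)\rho_1^2+\vartheta\rho_2^2=\vartheta(1-\vartheta)(\rho_1+\rho_2)^2\le\vartheta(1-\vartheta)(1-\epsilon')\Delta .
\end{equation}
Take $\alpha,c_1\le\epsilon'^2/16$, and first let $w_p$ be the left side of (b). Since $W_p(0)=\log(\pi_\ell^*/\pi_j^*)+\ip{N_i}{v_p}-\Delta_p/2$, every $u\in(0,1)$ gives
\[
\pi_j^*\,\E w_{j\ell}\le(\pi_j^*)^{1-u}(\pi_\ell^*)^u\exp\{-u(1-u)\Delta_{j\ell}/2+\alpha\Delta_{j\ell}\}.
\]
Use $u=\vartheta$ if $j=k$, and $u=1-\vartheta$ if $\ell=k$. As $\sum_{k'}(\pi_{k'}^*)^\vartheta\le L^{1-\vartheta}$, the sum in (a) is at most
\[
2\pi_k^*L^{1-\vartheta}\pmin^{-\vartheta}\exp\{-\vartheta(1-\vartheta)\Delta/2+(\alpha+c_1)\Delta\}\le2\pi_k^*e^{-\epsilon'^2\Delta/8}\le\pi_k^*/2,
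\]
by \eqref{chern}.

In Setting A take $U^0=U(\hat\theta^{(0)})$. Then $\|U^0\|\le Cc_0$, and \eqref{W} gives $W_p\le W_p(0)+Cc_0\Delta_p+\zeta_i(U^0)R_p$ at $\hat\theta^{(0)}$. So (c) holds if $c_0$ is small.

In Setting B take $u^0_{j\ell}=J_p/R_p$, so that $\|U^0\|\le2/\sigma_1$. Let $c_2=\{(1-\lambda)^2/\sigma_2-\lambda^2/\sigma_1\}/4>0$. The last term of \eqref{W} equals $(\|\mu_j^*-\mu_j\|_\Sigma^2-\|\mu_j^*-\mu_\ell\|_\Sigma^2)/2\le-2c_2\Delta_p$, and the first is at most $2\Lambda\le c_2\Delta$. Hence $W_p\le-c_2\Delta_p+\zeta_i(U^0)R_p$. Require also $\alpha,c_1\le c_2/4$, and replace $w_p$ by $\max(w_p,e^{-c_2\Delta_p/2})$. Then (c) holds with $\delta_0=\max(\alpha/4,2C_g/\sigma_1)$. The sum in (a) grows by at most $2Le^{-c_2\Delta/4}\le\pmin/2$.
\end{proof}

We now fix
\[
\beta=(\alpha/4\delta_0)^2,\qquad K=2/\min(c_1,\beta),\qquad\eta=e^{-\Delta/K},\qquad H=K\log(n/D).
\]
In both settings $\beta\Delta\ge2\log(L/\pmin)$: in Setting A because $\beta=1$, and in Setting B because $C_0$ is large. Also $L\le n/D$. Therefore
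\begin{equation}\label{tails}
nLe^{-T}\le me^{-T/2}\le\eta m\quad(T\ge\beta\Delta),\qquad nLe^{-\beta H}\le D,\qquad ne^{-c_1H/2}\le D.
\end{equation}
A pair is \emph{near} if $\Delta_p\le H$, and \emph{far} otherwise. Put $F_\far(g)=\sum_{p\ \far}g_p\Delta_p$. Let $P_k$ be the set of near pairs with $p\sim k$ or $\Delta_p>K\Delta$.

\begin{lemma}\label{lem:flow}
With probability at least $1-e^{-x}/10$, every substochastic $g\le w$ satisfies, for $0\le k\le L$,
\[
F_k(g)\le C(\eta n_k+D),\qquad F_\far(g)\le CD,\qquad\sum_{p\in P_k}g_p\Delta_p^3\le C(n_k+H^2D).
\]
\end{lemma}

\begin{proof}
Fix deterministic costs $h_{j\ell}\in[0,\Delta_{j\ell}]$ and let $t=c_1/4$. Let $f_i$ be the maximum of $\sum_\ell g_{i\ell}h_{Y_i\ell}$ over substochastic rows bounded by $w$. By convexity,
\[
e^{tf_i}\le1+\sum_\ell w_{i\ell}(e^{th_{Y_i\ell}}-1)\le1+t\sum_\ell w_{i\ell}h_{Y_i\ell}e^{t\Delta_{Y_i\ell}} .
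\]
The $f_i$ are independent. So with probability at least $1-e^{-y}$,
\[
\sum_if_i\le y/t+n\sum_{j\ne\ell}\pi_j^*\,\E w_{j\ell}\,h_{j\ell}\,e^{c_1\Delta_{j\ell}/4}.
\]
Take $y=x+\log(20L+30)\le CD$. Apply the bound to the costs $\Delta_p1\{p\sim k\}$, $\Delta_p1\{p\text{ far}\}$ and $H^{-2}\Delta_p^31\{p\in P_k\}$.

To evaluate the expectations, use $\Delta_p^3e^{c_1\Delta_p/4}\le Ce^{c_1\Delta_p/2}$, Lemma~\ref{lem:env}(a), and the sum of Lemma~\ref{lem:env}(a) over $k$. The first cost gives at most $Cn_ke^{-c_1\Delta/2}$. The second gives at most $Cne^{-c_1H/2}\le CD$. The third gives at most $CH^{-2}(n_k+ne^{-c_1K\Delta/2})\le CH^{-2}n_k$.
\end{proof}

\begin{lemma}\label{lem:conc}
With probability at least $1-3e^{-x}/10$,
\[
|\tilde\tau|_k+|\Phi(0)|_k\le C\sqrt{D/n_k}\quad(0\le k\le L),\qquad\Big\|\sum_k\pi_k^*\tilde b_k\tilde b_k^\top\Big\|_\op\le C\,\frac{L+D}n .
\]
\end{lemma}

\begin{proof}
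For a unit vector $u$, each of $n_k\tilde a_k$, $n_k\ip u{\tilde b_k}$ and $n_0u^\top\tilde Vu$ is a sum of independent centered terms. Its log-moment generating function at $|t|\le1/4$ is at most $2n_kt^2$, with $k=0$ for the last one. Since $D\le n_k$, Chernoff's bound, a $1/4$-net of the sphere and a union bound over $k$ give the claim for $\tilde\tau$.

We have $\Phi(0)=\E[\tilde\tau\mid X_1,\dots,X_n]$. By Jensen's inequality the same bounds on moment generating functions hold for $\Phi(0)$, and hence so does the claim.

Finally, given the labels, $\pi_k^*\tilde b_k\tilde b_k^\top=(1+\tilde a_k)Z_kZ_k^\top/n$ with independent standard Gaussian vectors $Z_k$. A standard Gaussian $d\times L$ matrix has norm at most $\sqrt d+\sqrt L+\sqrt{2y}$ with probability at least $1-e^{-y}$.
\end{proof}

\section{One-step bounds for the sample level EM}

Let $G$ be a number with $D\le G\le\min(m,LD)$. It will be either $dL+x$ or $D$. We use three definitions.
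\begin{itemize}
\item A vector $\zeta\in\R_+^n$ is \emph{$\delta$-light} if $\sum_i(\zeta_i^2-\delta^2T)_+\le\delta^2(G+nLe^{-T})$ for all $T\ge\Lambda$.
\item A substochastic $g$ is \emph{$\delta$-dominated}, where $\delta\le\delta_0$, if there is a $\delta$-light $\zeta$ such that $g_p\le w_p$ whenever $\zeta_i\le\alpha R_p/2$. Pairs with $\zeta_i>\alpha R_p/2$ are called \emph{bad}.
\item A point $\tau$ is \emph{$\delta$-regular} if $\max(r,C_*|\tau|)\le\delta\le\alpha/4$ and $\zeta(\tau)$ is $\delta$-light.
\end{itemize}
If $\tau$ is $\delta$-regular, then $|\tau|\le1/10$, and $g(\tau)$ is $\delta$-dominated by Lemmas~\ref{lem:smooth}(a) and~\ref{lem:env}(b). Also $g(0)\le w$.

We apply Lemma~\ref{lem:gauss} to the $d$-dimensional space of constant families $u_{j\ell}=u$. This gives
\begin{equation}\label{NS}
\|N_S\|_\op^2\le C\{D+|S|\log(enL/|S|)\}\quad\text{for all nonempty }S.
\end{equation}

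\begin{lemma}\label{lem:tame}
If $g$ is $\delta$-dominated, then for $0\le k\le L$,
\[
F_k(g)+Q_k(g)\le C(\eta n_k+D+\delta^2G),\qquad F_\far(g)\le C(D+\delta^2G).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:flow} handles the pairs that are not bad. A bad pair has $\zeta_i^2-\delta^2\beta\Delta_p\ge\alpha^2\Delta_p/8$. As rows sum to at most one, for $T\in\{\Delta,H\}$,
\[
\sum_{p\text{ bad},\ \Delta_p\ge T}g_p\Delta_p\le\frac8{\alpha^2}\sum_i(\zeta_i^2-\delta^2\beta T)_+\le C\delta^2(G+nLe^{-\beta T}).
\]
With \eqref{tails}, this bounds $F_k$ and $F_\far$. For a unit vector $u$, we have $\ip{N_i}u^2\le C_g^2\Delta+(\ip{N_i}u^2-C_g^2\Delta)_+$. Hence \eqref{excess} for constant families gives $Q_k(g)\le C(F_k(g)+D+\eta m)$.
\end{proof}

\subsection{Contraction in the maximum norm}

\begin{prop}\label{prop:sup}
If $\tau$ is $\delta$-regular, then for $0\le k\le L$,
\[
|\Phi(\tau)|_k\le C\big(\sqrt{D/n_k}+\eta^{1/3}\delta+\delta^2G/n_k\big).
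\]
\end{prop}

\begin{proof}
Let $y=g(\tau)-g(0)$ and $\bar g=(g(\tau)+g(0))/2$. The array $\bar g$ is $\delta$-dominated with $\zeta=\zeta(\tau)$. Since $\Phi(\tau)=\Phi(0)+\cA y$, Lemma~\ref{lem:conc} reduces the claim to a bound on $|\cA y|_k$. We use \eqref{Msup} with $\omega=\bar g$ and write $\Xi_k=\sum_{p\sim k}\Delta_py_p^2/\bar g_p$.

Suppose first that $\delta>\sqrt\eta$. Then $\Xi_k\le4F_k(\bar g)$ and Lemma~\ref{lem:tame} give $|\cA y|_k\le C\{\eta+(D+\delta^2G)/n_k\}$, which suffices.

Suppose now that $r\le\delta\le\sqrt\eta$. Lemma~\ref{lem:tame} gives $F_k(\bar g)+Q_k(\bar g)\le C\eta n_k$. It is therefore enough to prove
\begin{equation}\label{Xi}
\Xi_k\le C(\delta^2\Delta^2n_k+D),
\end{equation}
because then $|\cA y|_k\le C\sqrt\eta\,(\Delta\delta+\sqrt{D/n_k})$ and $\sqrt\eta\,\Delta\le C\eta^{1/3}$.

Define $z_i=\max_{\Delta\le T\le H}T^2(\zeta_i^2-\delta^2T)_+$, with $z_i=0$ if $H<\Delta$. Split the range of $T$ at the points $2^\nu\Delta$. Lightness and \eqref{tails} give
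\begin{equation}\label{z}
\sum_iz_i\le\delta^2\sum_{\nu\ge0:\,2^\nu\Delta\le H}4^{\nu+1}\Delta^2\big(G+me^{-2^\nu\Delta/2}\big)\le C\delta^2(H^2G+m).
\end{equation}

Far pairs contribute at most $4F_\far(\bar g)$ to $\Xi_k$. For a near pair $p$ we use Lemma~\ref{lem:soft}, which brings in the pairs $q$ of the same observation. The terms with $q$ far contribute at most $32F_\far(\bar g)$, since $\Delta_p\le\Delta_q$. If $q$ is near, possibly equal to $p$, put $T=\max(\Delta_p,\Delta_q)$. Lemma~\ref{lem:smooth}(a) gives
\[
\Delta_p\chi_q^2\le2T^2(\delta^2T+\zeta_i^2)\le4\delta^2T^3+2z_i,\qquad T^3\le K^3\Delta_p^3+\Delta_q^31\{\Delta_q>K\Delta\}.
\]
Summing, and using that rows of $\bar g$ sum to at most one,
\[
\Xi_k\le C\Big\{\delta^2\sum_{p\in P_k}\bar g_p\Delta_p^3+\sum_iz_i+F_\far(\bar g)\Big\}.
\]
A near bad pair has $\zeta_i^2-\delta^2\Delta_p\ge\alpha^2\Delta_p/8$, so $\Delta_p^3\le Cz_i$. The other pairs of $P_k$ are covered by Lemma~\ref{lem:flow}. With \eqref{z} and Lemma~\ref{lem:tame}, we get $\Xi_k\le C\{\delta^2(n_k+H^2G)+D\}$.

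It remains to check that $H^2G\le C\Delta^2m$. We have $H=K\{\Lambda+2\log(1/r)\}$ and $G/m\le\min(1,Lr^2)$. If $r\ge1/L$, then $H\le3K\Lambda\le C\Delta$. If $r<1/L$, then $G/m\le r$ and $H^2r\le C\Delta^2$. This proves \eqref{Xi}.
\end{proof}

\subsection{Approximate contraction in the Hilbert norm}

\begin{prop}\label{prop:l2}
Assume $G=D$ and $n\le D\pmin^{-3}$, and put $\kappa=\sqrt\eta+r^2$.
\begin{itemize}
\item[(a)] If $\tau$ and $\tau'$ are regular, then $\|\Phi(\tau)-\Phi(\tau')\|\le C\kappa\|\tau-\tau'\|+C\sqrt{\kappa D}$.
\item[(b)] Let $g$ be dominated, and let $g_\cI$ be its restriction to the observations in $\cI\subseteq[n]$. Then $\|\cA g_\cI\|^2\le C\kappa(|\cI|+D)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\omega$ be a dominated array or the average of two, and put $\nu_p=\max(1,\Delta_p/H)$. For $\psi\in\Psi(s)$, using $\Delta_p/\nu_p\le H$,
\[
\sum_p\frac{\omega_p\psi_p^2}{\nu_p}\le C\sum_{k\ge1}\{f_k^2F_k(\omega)+\|u_k\|^2Q_k(\omega)\}+CH\|B\|_F^2\{F_0(\omega)+Q_0(\omega)\}.
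\]
By Lemma~\ref{lem:tame}, this is at most $Cs^2(\eta+r^2+H\eta+HD/n)$. Here $H\le3K\Lambda$, so $H\eta\le C\sqrt\eta$ and $HD/n\le C\Lambda\pmin r^2\le Cr^2$. Thus
\begin{equation}\label{quad}
\sum_p\omega_p\psi_p^2/\nu_p\le C\kappa s^2\qquad\text{for all }\psi\in\Psi(s).
\end{equation}
By \eqref{dual} and Cauchy--Schwarz, it follows that
\begin{equation}\label{Ml2}
\|\cA y\|^2\le C\kappa\sum_p\nu_py_p^2/\omega_p .
\end{equation}
For (b), take $\omega=g$ and $y=g_\cI$. The sum in \eqref{Ml2} is then at most $|\cI|+F_\far(g)$.

For (a), take $y=g(\tau)-g(\tau')$ and let $\omega$ be the average of the two arrays. By Lemma~\ref{lem:soft}, the sum in \eqref{Ml2} is at most
\[
64\sum_{p\text{ near}}\omega_p\{W_p(\tau)-W_p(\tau')\}^2+CF_\far(\omega).
\]
By Lemma~\ref{lem:smooth}(b), \eqref{quad} and Lemma~\ref{lem:tame}, this is at most $C(\kappa\|\tau-\tau'\|^2+D)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:pop} and~\ref{thm:samp}}

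\subsection{Proof of Theorem~\ref{thm:samp}}

Let $C_1$ be a large constant and take $C_0\ge C_1^2$. There are two cases.
\begin{itemize}
\item \emph{Case 1:} $m\ge C_1(dL+x)$. This covers (ii). We set $G=dL+x$ and apply Lemma~\ref{lem:gauss} to $\cV_1$.
\item \emph{Case 2:} $m<C_1(dL+x)$, so that (i) holds. We condition on $\hat\theta^{(0)}$, set $G=D$, and apply Lemma~\ref{lem:gauss} to the span of $U^0$.
\end{itemize}
In both cases $G/m\le1/C_1$, and $g^0$ is $\delta_0$-dominated by Lemma~\ref{lem:env}(c). From \eqref{Msup} and Lemmas~\ref{lem:conc} and~\ref{lem:tame},
\begin{equation}\label{first}
|\tau^1|\le C(r+\eta+G/m).
\end{equation}

We will show that, for a constant $C_2$ that does not depend on $C_0$ or $C_1$,
\begin{equation}\label{goal}
\tau^t\text{ is }C_2(|\tau^t|+r)\text{-regular for every }t\ge1.
\end{equation}
Whenever \eqref{goal} holds at time $t$, Proposition~\ref{prop:sup} gives $|\tau^{t+1}|\le Cr+|\tau^t|/2$, since $\eta$ and $G/m$ are small. So if it holds before time $t$, then
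\begin{equation}\label{rec}
|\tau^t|\le Cr+2^{1-t}|\tau^1| .
\end{equation}
By \eqref{first}, the right side is below any prescribed constant once $C_1$ and $C_0$ are large. In proving \eqref{goal} by induction we may therefore assume that $|\tau^t|+r$ is small.

In Case 1, \eqref{goal} follows at once from \eqref{excess} and $\|U(\tau^t)\|\le C_*|\tau^t|$.

\subsubsection*{Case 2: the auxiliary trajectories}

Here $C_0D\le m<C_1LD$. Hence $L>C_1$ and $n<L^2D/\pmin\le D\pmin^{-3}$, so Proposition~\ref{prop:l2} applies. For large $C_0$, its part (a) reads
\begin{equation}\label{contr}
\|\Phi(\tau)-\Phi(\tau')\|\le\tfrac14\|\tau-\tau'\|+\tfrac1{16}\sqrt D\qquad\text{for regular }\tau,\tau'.
\end{equation}

Let $s=\lceil D/\Lambda\rceil$. Then $s\Lambda\le2D$ and $\log(enL/s)\le6\Lambda$. Below, $S$ ranges over the subsets of $[n]$ of size $s$, of which there are at most $e^{12D}$. Let $S_0=\{1,\dots,\lceil D\rceil\}$ and $\cI=\cI(S)=S\cup S_0$, so that $D\le|\cI|\le4D$. With probability at least $1-e^{-x}/10$, the Gaussian matrix $N_{S_0}$ has squared norm at most $CD$. Together with \eqref{NS}, this gives
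\begin{equation}\label{NI}
\|N_\cI\|_\op^2\le CD\qquad\text{for all }S.
\end{equation}

Let $\tilde\tau^S$ be $\tilde\tau$ with the terms $i\in\cI$ deleted from the sums defining $\tilde b$. The coordinates $\tilde a$ and $\tilde V$ are left unchanged. Define
\[
\tau^{1,S}=\tilde\tau^S+\cA g^0_{\cI^c},\qquad\tau^{t+1,S}=\tilde\tau^S+\cA g(\tau^{t,S})_{\cI^c}.
\]
This sequence depends on $N_\cI$ only through $N_\cI^\top N_\cI$. Moreover, by \eqref{NI},
\begin{equation}\label{pert}
\|\tilde\tau-\tilde\tau^S\|^2\le\|N_\cI\|_\op^2\,|\cI|/m\le Cr^2D .
\end{equation}

\paragraph{Step 1: the auxiliary trajectory is not aligned with the noise in $S$.}
Let $t_0=\lceil C_3\Lambda\rceil$, where the constant $C_3$ is fixed in Step 4. We claim that with probability at least $1-e^{-x}/10$, for all $S$ and all $t\le t_0$ with $|\tau^{t,S}|\le1/10$,
\begin{equation}\label{haar}
\sum_{i\in S}\zeta_i(\tau^{t,S})^2\le C\|N_\cI\|_\op^2\,|\tau^{t,S}|^2 .
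\end{equation}
We use the following concentration inequality \cite[Theorem~5.17]{Meckes}. If $O$ is Haar distributed on $SO(q)$ with $q\ge3$, and $f$ is $\varsigma$-Lipschitz for the Frobenius norm, then $\P\{f(O)\ge\E f(O)+y\varsigma\}\le e^{-cqy^2}$ for all $y\ge0$, with $c$ absolute.

Fix $S$ and $t$, and replace $N_\cI$ by $ON_\cI$, where $O$ is an independent Haar matrix on $SO(|\cI|)$. This preserves the law of the data and changes neither $\tau^{t,S}$ nor $\|N_\cI\|_\op$. Condition on everything except $O$. The left side of \eqref{haar} becomes
\[
f(O)^2=\sum_{i\in S}\max_{\ell\ne Y_i}\ip{O_i}{N_\cI u_{Y_i\ell}}^2,
\]
where $O_i$ is a row of $O$ and $(u_{j\ell})=U(\tau^{t,S})$. The vectors $N_\cI u_{j\ell}$ have norm at most $\varsigma=C_*\|N_\cI\|_\op|\tau^{t,S}|$, so $f$ is $\varsigma$-Lipschitz. Each $O_i$ is uniform on the sphere, whence
\[
\E f(O)^2\le Cs\log(2L)\,\varsigma^2/|\cI|\le C\varsigma^2.
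\]
Thus $f(O)\le(C+y)\varsigma$ except with probability $e^{-cDy^2}$. There are at most $t_0e^{12D}\le e^{CD}$ choices of $(S,t)$, so a large constant $y$ proves the claim.

\paragraph{Step 2: points close to all auxiliary trajectories are regular.}
Let $t\le t_0$. Suppose that $|\tau|+r$ is small and that $\|\tau-\tau^{t,S}\|\le2\sqrt D$ for every $S$. Then $|\tau^{t,S}|\le|\tau|+3r\le1/10$. By \eqref{haar}, \eqref{NI} and Lemma~\ref{lem:smooth}(c),
\[
\sum_{i\in S}\zeta_i(\tau)^2\le\delta^2D\quad\text{for every }S,\qquad\delta=C_2(|\tau|+r),
\]
for a constant $C_2\ge C_*$. Taking $S$ to index the $s$ largest values, we see that all other $\zeta_i(\tau)^2$ are at most $\delta^2D/s\le\delta^2\Lambda$. Hence $\sum_i(\zeta_i(\tau)^2-\delta^2T)_+\le\delta^2D$ for every $T\ge\Lambda$, and $\tau$ is $\delta$-regular.

\paragraph{Step 3: times $t\le t_0$.}
We prove by induction that \eqref{goal} holds and that
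\begin{equation}\label{close}
\|\tau^t-\tau^{t,S}\|\le\sqrt D\qquad\text{for every }S.
\end{equation}
At $t=1$ the difference is $\tilde\tau-\tilde\tau^S+\cA g^0_\cI$. Its norm is at most $C\sqrt{\kappa D}\le\sqrt D$, by \eqref{pert} and Proposition~\ref{prop:l2}(b).

Suppose \eqref{close} holds at time $t$. Step 2 applies to $\tau^t$, which gives \eqref{goal}. It also applies to each $\tau^{t,S}$, since these points are within $2\sqrt D$ of one another. Now
\[
\tau^{t+1}-\tau^{t+1,S}=\{\Phi(\tau^t)-\Phi(\tau^{t,S})\}+(\tilde\tau-\tilde\tau^S)+\cA g(\tau^{t,S})_\cI .
\]
By \eqref{contr}, \eqref{pert} and Proposition~\ref{prop:l2}(b), the norm of this is at most $(\frac14+\frac1{16}+C\sqrt\kappa)\sqrt D\le\sqrt D$.

\paragraph{Step 4: times $t>t_0$.}
Proposition~\ref{prop:l2}(b) with $\cI=[n]$ gives $\|\tau^2-\tau^1\|\le C\sqrt n\le Ce^{3\Lambda/2}\sqrt D$. Apply \eqref{contr} to consecutive iterates up to time $t_0$. For a large enough constant $C_3$,
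\[
\|\tau^{t_0+1}-\tau^{t_0}\|\le4^{1-t_0}Ce^{3\Lambda/2}\sqrt D+\tfrac1{12}\sqrt D\le\tfrac14\sqrt D .
\]
Suppose $t\ge t_0$ and $\|\tau^t-\tau^{t_0}\|\le\sqrt D$. Then $\tau^t$ is within $2\sqrt D$ of every $\tau^{t_0,S}$, so \eqref{goal} holds at time $t$ by Step 2. By \eqref{contr},
\[
\|\tau^{t+1}-\tau^{t_0}\|\le\|\Phi(\tau^t)-\Phi(\tau^{t_0})\|+\tfrac14\sqrt D\le\sqrt D .
\]
By induction, \eqref{goal} holds for all $t$.

\subsubsection*{Conclusion in both cases}

The bound \eqref{main1} follows from \eqref{rec}. Let $t\ge\log_2n$. Then $2^{1-t}\le r$, so $\tau^{t-1}$ is $Cr$-regular. Since $r^2G\le D$, Proposition~\ref{prop:sup} gives
\[
|\tau^t|_k\le C\big(\sqrt{D/n_k}+\eta^{1/3}r\big),\qquad0\le k\le L.
\]
With \eqref{theta}, this proves \eqref{main2} and bounds $\|V\|_\op$.

For \eqref{main3} it remains to bound $\Gamma=\|\sum_k\pi_k^*b_kb_k^\top\|_\op$. Clearly $\Gamma\le Cr^2$. For a second bound, let $g=g(\tau^{t-1})$. By \eqref{Msup} and Lemma~\ref{lem:tame}, $\|b_k-\tilde b_k\|^2\le CF_k(g)/n_k$. Also $\sum_{k\ge1}F_k(g)=2F_0(g)\le C(\eta n+D)$. Lemma~\ref{lem:conc} now gives $\Gamma\le C\{(L+D)/n+\eta\}$. Combining the two bounds,
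\[
\Gamma\le C\{(L+D)/n+\min(r^2,\eta)\}\le C\{(L+D)/n+r\sqrt\eta\},
\]
which proves \eqref{main3}.\qed

\subsection{Proof of Theorem~\ref{thm:pop}}

Fix $\theta^*$, take $x=\log n$ and let $n\to\infty$. Eventually Case 1 applies, and both $r$ and $G/m$ tend to zero. For any fixed input, the sample update converges in probability to the population update, by the law of large numbers.

Let $\bar\tau^1$ be the coordinates of $\theta^{(1)}$, and let $\bar\Phi$ be the population version of $\Phi$. Passing to the limit in \eqref{first} gives $|\bar\tau^1|\le C\eta$. In Case 1 every $\tau$ with $|\tau|\le c$ is $C(|\tau|+r)$-regular. Passing to the limit in Proposition~\ref{prop:sup} therefore gives
\[
|\bar\Phi(\tau)|\le C\eta^{1/3}|\tau|\qquad\text{whenever }|\tau|\le c.
\]
If $\dist(\theta^{(0)},\theta^*)$ is below a small constant, this bound applies from the first step. Otherwise $|\bar\tau^1|\le C\eta\,\dist(\theta^{(0)},\theta^*)$, and it applies from the second step. In either case, for $t\ge1$ and $C_0$ large,
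\[
\dist(\theta^{(t)},\theta^*)\le C(C\eta^{1/3})^t\,\dist(\theta^{(0)},\theta^*)\le\eta^{t/4}\,\dist(\theta^{(0)},\theta^*).
\]
This proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:low}: sharpness of the threshold}

\paragraph{The family.}
Put
\[
A=\sqrt{2\log L},\qquad B=\sqrt{2\log(1/\varpi)},\qquad R=(1-\epsilon)(A+B)+1,\qquad b=\epsilon/64.
\]
Then $A\le B$, and $B$ is large when $c$ is small. As $d\ge C\log L$, there are unit vectors $e_2,\dots,e_L$ with pairwise inner products at most $b$. Indeed, independent uniform vectors have this property with positive probability. Let $\theta_u$ have $\Sigma=I_d$ and
\[
\mu_1=u,\quad\pi_1=\varpi,\qquad\mu_\ell=Re_\ell,\quad\pi_\ell=\frac{1-\varpi}{L-1}\ge\frac1L\quad(\ell\ge2).
\]
All distances between means lie in $[R-1,2R]$, so the stated conditions hold.

\paragraph{Observations from the first component receive little weight on it.}
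Let $N\sim N_d(0,I_d)$ and $Z=\max_{\ell\ge2}\ip N{e_\ell}$. The expected maximum of $L-1$ independent standard Gaussians is at least $(1-b)A-C_b$, with $C_b$ depending only on $b$. The Sudakov--Fernique inequality then gives $\E Z\ge A-3bB$ for large $B$. By Gaussian concentration, $Z\ge A-4bB$ with probability at least $1-\varpi^{b^2}$.

We have $\gamma_1(N;\theta_0)\le\varpi L\exp(R^2/2-RZ)$. For large $B$, also $0\le R-A\le(1-\epsilon/2)B$ and $R\le2B$. On the event above,
\[
\log\gamma_1(N;\theta_0)\le\tfrac12\{(R-A)^2-B^2\}+4bRB\le-\epsilon B^2/8 .
\]
Hence $\E\gamma_1(N;\theta_0)^2\le2\varpi^{b^2}$.

\paragraph{Divergence and conclusion.}
Let $f_u$ be the mixture density under $\theta_u$. For $\|u\|\le1$, Cauchy--Schwarz gives
\[
{\rm KL}(f_u\,\|\,f_0)\le\int\frac{(f_u-f_0)^2}{f_0}=\varpi\,\E\Big[\gamma_1(N;\theta_0)\big(e^{\ip Nu-\|u\|^2/2}-1\big)^2\Big]\le C\varpi^{1+b^2/2}\|u\|^2 .
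\]
Let $s=c'\min\{1,\varpi^{-b^2/4}\sqrt{d/(n\varpi)}\}$ with $c'$ small. The ball of radius $s$ contains $2^d$ points at mutual distance at least $s/2$. For each of them, the divergence of the $n$-sample from that under $\theta_0$ is at most $Cc'^2d$. By Fano's inequality, any rule for identifying the point errs with average probability at least
\[
1-\frac{Cc'^2d+\log2}{d\log2}\ge\frac12 .
\]
An estimator with error less than $s/4$ would identify it, and the theorem follows.\qed

\end{document}
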